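\documentclass{elsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\OO{{\mathbb O}}
\newcommand\cD{{\mathcal D}}
\newcommand\cM{{\mathcal M}}

\begin{document}

\begin{frontmatter}

\title{Odd order differential operators for Laguerre type weight matrices of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dur\'an and de la Iglesia introduced the $N\times N$ weight matrices
$$
W(t)=t^{\alpha}e^{-t}e^{At}t^{J}e^{A^*t},
$$
with $A$ nilpotent and $J$ diagonal, and conjectured that each of them has a
symmetric differential operator of order $2N-1$. We describe the algebra of
differential operators associated with $W$ for every size and all values of the
parameters. The conjecture turns out to be false for every $N\ge3$. The least odd
order that occurs is at least $N$. It is at most $3N-3$ for $N$ even and at most
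$4N-5$ for $N$ odd, with equality for generic parameters. It is exactly $2N-1$ on
the one-parameter family for which those authors found a further second order
operator, and there we give a basis of the algebra. This family accounts for all
weights with an operator of order $2N-1$ when $N=3$, but not when $N\ge4$. We also
prove their conjecture on the generators of the algebra for $N=2$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{int}

Scalar orthogonal polynomials can be eigenfunctions only of differential operators
of even order \cite{K}. Dur\'an and de la Iglesia \cite{DdI} showed that odd orders
do occur for weight matrices which do not reduce to scalar weights. They considered
the family
\begin{equation}\label{W}
W(t)=t^{\alpha}e^{-t}e^{At}t^{J}e^{A^*t},\qquad \alpha>-1,\quad t>0,
\end{equation}
where $N\ge2$, $J=\mathrm{diag}(N-1,\dots,1,0)$, and the only nonzero entries of
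$A$ are $A_{i,i+1}=\nu_i\in\CC\setminus\{0\}$, $i=1,\dots,N-1$.

Let $(P_n)_n$ be orthogonal matrix polynomials for $W$. An operator
$\ell=\sum_iD^iA_i(t)$ with polynomial coefficients acts by
$\ell(P)=\sum_iP^{(i)}A_i$, and we write
$$
\cD(W)=\{\ell:\ \ell(P_n)=\Gamma_n(\ell)P_n,\ \Gamma_n(\ell)\in\CC^{N\times N},\ n\ge0\}.
$$
It is proved in \cite{DdI} that this algebra always contains the symmetric operator
$$
\ell_{2,1}=D^2tI+D^1[(\alpha+1)I+J+t(A-I)]+D^0[(J+\alpha I)A-J].
$$
It contains another symmetric second order operator $\ell_{2,2}$ when the $|\nu_i|$
satisfy certain relations. These can be written as
\begin{equation}\label{H}
|\nu_i|^2=\frac{i(N-i)}{\gamma+N-1-i},\quad i=1,\dots,N-1,\qquad\text{for some }\gamma>0,
\end{equation}
and they impose no restriction if $N=2$. For $N=2$, \cite{DdI} gives explicit third
order operators, and for $N=3,4$ it reports operators of orders five and seven. Two
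conjectures are made there. The first says that every weight (\ref{W}) has a
symmetric operator of order $2N-1$. The second proposes a set of generators of
$\cD(W)$ for $N=2$.

In this paper we describe $\cD(W)$ for all $N$, $\alpha$ and $\nu_i$, and we settle
both conjectures. Let $\omega(W)$ be the least odd order of an operator in
$\cD(W)$. We show that symmetric operators exist in every odd order from
$\omega(W)$ on, and that
\begin{equation}\label{bounds}
N\le\omega(W)\le\Omega_N,\qquad
\Omega_N=\begin{cases}3N-3,&N\text{ even},\\ 4N-5,&N\text{ odd}.\end{cases}
\end{equation}
The upper bound is attained whenever $(|\nu_1|^2,\dots,|\nu_{N-1}|^2)$ lies outside
a proper algebraic set. Hence the first conjecture is false for every $N\ge3$, and
$\Omega_N$ is the least odd number that can replace $2N-1$ in it. Under (\ref{H})
the conjectured order is correct and minimal: $\omega(W)=2N-1$. In both situations
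we obtain a basis of $\cD(W)$ and the number of operators of each order.

One may then expect that an operator of order $2N-1$ exists only under (\ref{H}).
We prove this for $N=3$, and we give a counterexample for each $N\ge4$. For $N\ge4$
we do not know whether $\omega(W)<2N-1$ is possible, nor do we have the full list
of parameters for which $\omega(W)=2N-1$.

Algebras of this kind were first explored by symbolic computation in \cite{CG}.
Their general theory is due to Gr\"unbaum and Tirao \cite{GT} and to Casper and
Yakimov \cite{CY}. Complete descriptions are known for some examples of size two
\cite{T,Z,BP2} and three \cite{B}, and for direct sums of classical weights
\cite{BP1,BP2}. For weights of the form (\ref{W}), Koelink and Rom\'an \cite{KR}
and Gallo and Rom\'an \cite{GR} conjugated $\ell_{2,1}$ to a diagonal operator and
expressed the entries of $P_n$ through Laguerre polynomials. In \cite{GR} the
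coefficients are identified with dual Hahn polynomials under conditions related to
Pearson equations. We start from the same conjugation. For arbitrary parameters the
coefficients are orthogonal polynomials for a measure on $N$ points, and we read off
both the operators and their orders from the dependence of this measure on the
eigenvalue of $\ell_{2,1}$.

Section \ref{pol} constructs the polynomials $P_n$. In Section \ref{alg} we describe
$\cD(W)$ and compute the order of each of its elements. Section \ref{gen} contains
the proof of (\ref{bounds}) and the generic case, and Section \ref{hahn} deals with
the order $2N-1$. Finally, in Section \ref{two} we prove the second conjecture.

\section{Orthogonal polynomials for $W$}\label{pol}

We begin with the scalar polynomials from which $P_n$ is built. We write
$$
[s]_k=s(s-1)\cdots(s-k+1),\qquad (s)_k=s(s+1)\cdots(s+k-1),
$$
and $x_+=\max(x,0)$. The degree of a rational function is the degree of its
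numerator minus that of its denominator.

Let $K=\{0,1,\dots,N-1\}$. Functions on $K$ are regarded as column vectors, and
$\PP_j$ is the space of those given by polynomials of degree at most $j$. Put
$$
c_k=\frac{|\nu_{N-1}\nu_{N-2}\cdots\nu_{N-k}|^2}{k!^2},\qquad
\mu_s(k)=c_k[s]_k,\qquad k\in K.
$$
Thus $c_0=1$, and $c_1,\dots,c_{N-1}$ can be any positive numbers. Let $q_j(k;s)$,
$j\in K$, be the monic orthogonal polynomials in $k$, over the field $\CC(s)$, for
the bilinear form
$$
(f,g)_s=\sum_{k\in K}\mu_s(k)f(k)g(k),
$$
and let $h_j(s)=(q_j,q_j)_s$. For $S\subset K$ denote by $V_S$ the Vandermonde
determinant of $S$, and set $\mu_s(S)=\prod_{i\in S}\mu_s(i)$. Heine's formulas
\cite[\S2.2]{Sz} give $h_j=\Delta_{j+1}/\Delta_j$ and
\begin{equation}\label{heine}
\Delta_j=\sum_{|S|=j}V_S^2\mu_s(S),\qquad
q_j(k;s)=\frac1{\Delta_j}\sum_{|S|=j}V_S^2\mu_s(S)\prod_{i\in S}(k-i).
\end{equation}
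The basis dual to the columns $q_j=q_j(s)$ consists of the rows
$q_j^\vee=q_j^\vee(s)$ with entries
$$
q_j^\vee(l;s)=\mu_s(l)q_j(l;s)/h_j(s).
$$
Finally, define
$$
\tau_j(s)=\frac{\Delta_j(s)}{[s]_0[s]_1\cdots[s]_{j-1}},\qquad j=0,\dots,N.
$$

\begin{lem}\label{lq}
The function $\tau_j$ is a polynomial of degree $j(N-j)$, and
$h_j=[s]_j\tau_{j+1}/\tau_j$. The vectors $\tau_jq_j$ and $\tau_{j+1}q_j^\vee$ are
polynomial in $s$. Moreover, with $\kappa=N-1-j$,
\begin{equation}\label{degq}
\deg_s q_j(k;s)=-(k-\kappa)_+,\qquad \deg_s q_j^\vee(l;s)=-(\kappa-l)_+.
\end{equation}
\end{lem}

\pf If $|S|=j$, then $\mu_s(S)$ is divisible by $[s]_0\cdots[s]_{j-1}$. Hence
$\tau_j$ and $\tau_jq_j$ are polynomial. So is $\tau_{j+1}q_j^\vee$, because
$\Delta_{j+1}q_j^\vee(l)$ is a linear combination of the $\mu_s(S\cup\{l\})$ with
$l\notin S$.

The degree of $\mu_s(S)$ is the sum of the elements of $S$. It is largest only for
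$S=\{\kappa+1,\dots,N-1\}$, which gives $\deg\tau_j=j(N-j)$ and $\deg h_j=\kappa$.
Only sets not containing $k$ contribute to $q_j(k;s)$. If $k>\kappa$, the unique
such set of largest sum is obtained by replacing $k$ with $\kappa$. This proves the
first formula in (\ref{degq}), and the second follows from the definition of
$q_j^\vee$. \hfill$\Box$

The vectors $q_j$ and $q_j^\vee$ do not vanish at any value of $s$, since $q_j$ is
monic and $q_j^\vee$ takes the value $1$ on the function $k^j$. If $s\ge j$ is an
integer, $\mu_s$ is a positive measure on at least $j+1$ points. Both vectors are
then regular at $s$, and $q_j^\vee(l;s)=0$ for $l>s$.

We now turn to $W$. It is enough to work with row vectors of polynomials, with the
inner product $\int pWq^*dt$. Let $e_k$ be the row vector with $1$ in position $N-k$
and zeros elsewhere, and put
$$
\epsilon_k=\frac{(-1)^kk!}{\nu_{N-1}\cdots\nu_{N-k}}\,e_k .
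$$
Then $\epsilon_kJ=k\epsilon_k$, $\epsilon_kA=-k\epsilon_{k-1}$ and
$\epsilon_k\epsilon_k^*=1/c_k$. Let $\widehat L_m^\beta$ be the monic Laguerre
polynomials, whose squared norms are $m!\,\Gamma(m+\beta+1)$. The vectors
$$
\psi_{s,k}(t)=\widehat L_{s-k}^{\alpha+k}(t)\,\epsilon_ke^{-At},\qquad k\in K,\quad s=k,k+1,\dots,
$$
form an orthogonal basis of the row polynomials, and
\begin{equation}\label{norm}
\|\psi_{s,k}\|^2=\frac{s!\,\Gamma(s+\alpha+1)}{\mu_s(k)}.
\end{equation}
Since $e^{At}Je^{-At}=J-tA$, the substitution $f=pe^{At}$ transforms $\ell_{2,1}$
into $f\mapsto tf''+f'((\alpha+1-t)I+J)-fJ$. Therefore
$\ell_{2,1}(\psi_{s,k})=-s\psi_{s,k}$.

\begin{prop}\label{pP}
For $n\ge0$ and $j\in K$, let
$$
v_{n,j}=\sum_{k\le n+j}q_j^\vee(k;n+j)\,\psi_{n+j,k}.
$$
The matrices $P_n$ with rows $v_{n,0},\dots,v_{n,N-1}$ are a sequence of orthogonal
polynomials for $W$, and $\ell_{2,1}(v_{n,j})=-(n+j)v_{n,j}$.
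\end{prop}

\pf Displaying the dependence on $\alpha$, we have
$$
(\psi^{\alpha}_{s,k})'=(s-k)\psi^{\alpha+1}_{s-1,k}+k\psi^{\alpha+1}_{s-1,k-1}.
$$
The linearly independent vectors $t^{s-k}\epsilon_ke^{-At}$ obey the same rule.
Hence $\sum_kz_k\psi_{s,k}$ has the same degree as
$$
\sum_kz_kt^{s-k}\epsilon_ke^{-At}=\sum_lt^{s-l}\Big(\sum_kz_k\binom kl\Big)\epsilon_l .
$$
As $q_j^\vee$ annihilates $\PP_{j-1}$ but not $\PP_j$, the degree of $v_{n,j}$ is
$n$. By (\ref{norm}) and the orthogonality of the $q_j$, the $v_{n,j}$ are pairwise
orthogonal. Counting dimensions, those with $n\le m$ span the row polynomials of
degree at most $m$. \hfill$\Box$

\section{The algebra of differential operators associated with $W$}\label{alg}

Here we translate membership in $\cD(W)$ into the absence of poles of a rational
matrix. We use the following known fact. Every $\ell\in\cD(W)$ has an adjoint
$\ell^*\in\cD(W)$ \cite[Corollary 4.5]{GT}, which is its formal adjoint with respect
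to $W$ \cite[Proposition 2.23]{CY}. In particular, $\ell^*$ has the same order as
$\ell$, and if $F$ is the leading coefficient of $\ell$, then that of $\ell^*$ is
$\pm WF^*W^{-1}$.

Put $v_{n,j}=0$ for $j\notin K$, and let $\cD_d$ be the space of those
$\ell\in\cD(W)$ with $\ell(v_{n,j})\in\CC v_{n,j+d}$ for all $n\ge0$ and $j\in K$.
By Proposition \ref{pP}, the map
$\ell\mapsto\ell\circ\ell_{2,1}-\ell_{2,1}\circ\ell$ is diagonalizable on $\cD(W)$,
and $\cD_d$ is its eigenspace for the eigenvalue $d$. Thus
\begin{equation}\label{grad}
\cD(W)=\bigoplus_{|d|\le N-1}\cD_d,\qquad \cD_{-d}=\cD_d^*,
\end{equation}
and it suffices to describe $\cD_d$ for $d\ge0$.

We need a scalar lemma. For $e=0$ it is essentially the description of the operators
connecting two Laguerre families given in \cite{BP1}.

\begin{lem}\label{lL}
Let $d\ge0$ and $e$ be integers, with $\beta>-1$ and $\beta+d-e>-1$. Let $T$ be a
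linear map on $\CC[t]$ such that
$$
T\widehat L_m^\beta=\xi(m)\widehat L_{m+e}^{\beta+d-e},\qquad m\ge0,
$$
where $\xi(m)=0$ if $m+e<0$. Then $T$ is a differential operator with polynomial
coefficients if and only if $\xi$ is a polynomial. In that case, if $T\ne0$, its
order is $2\deg\xi+d+e$.
\end{lem}

\pf The coefficient of $t^{m-i}$ in $\widehat L_m^\beta$ is
$(-1)^i\binom mi[m+\beta]_i$, a polynomial in $m$. So, if $T$ is such an operator,
the coefficient $\xi(m)$ of $t^{m+e}$ in $T\widehat L_m^\beta$ is a polynomial in $m$.

For the converse, $f=\widehat L_m^\beta$ satisfies \cite[\S5.1]{Sz}
$$
f-f'=\widehat L_m^{\beta+1},\qquad
(t-\beta)f-tf'=\widehat L_{m+1}^{\beta-1},\qquad
f'=m\widehat L_{m-1}^{\beta+1},
$$
and the second order Laguerre operator multiplies $f$ by $-m$. Write
$\xi=\xi_0$ if $e\ge0$, and $\xi(m)=[m]_{-e}\xi_0(m)$ if $e<0$. Apply the polynomial
in the Laguerre operator with eigenvalue $\xi_0(m)$, and then the first identity $d$
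times. Then apply the second identity $e$ times if $e\ge0$, or the third $-e$ times
if $e<0$. The composition is $T$, and its order is
$2\deg\xi_0+d+|e|=2\deg\xi+d+e$. \hfill$\Box$

For $0\le d\le N-1$ consider the rank one matrices
$$
\Pi_j^d(s)=q_j(s)\,q_{j+d}^\vee(s+d),\qquad j=0,\dots,N-1-d.
$$
Since neither factor vanishes anywhere, the least common denominator of the entries
of $\Pi_j^d$ is the product of those of the two factors. For
$\lambda=(\lambda_0,\dots,\lambda_{N-1-d})\in\CC[s]^{N-d}$ put
$\deg\lambda=\max_j\deg\lambda_j$ and $M_\lambda=\sum_j\lambda_j\Pi_j^d$, and define
$$
\cM_d=\{\lambda\in\CC[s]^{N-d}:\ M_\lambda(s)\text{ is a matrix polynomial}\}.
$$
Let $\OO_j(s)$ be the orthogonal complement of $\PP_{j-1}$ for $(\ ,\ )_s$, so that
$q_j$ spans $\PP_j\cap\OO_j(s)$. A matrix polynomial $M(s)$ equals $M_\lambda$ for
some $\lambda\in\cM_d$ if and only if, over $\CC(s)$,
\begin{equation}\label{flags}
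M\PP_{j+d}\subset\PP_j,\qquad M\OO_{j+d}(s+d)\subset\OO_j(s)\qquad\text{for all }j.
\end{equation}
Indeed, (\ref{flags}) says that $Mq_{j+d}(s+d)=\lambda_jq_j(s)$, with $q_j=0$ for
$j<0$. The $\lambda_j$ are then polynomials, because $\lambda_j$ is the coefficient
of $k^j$ in $Mk^{j+d}$.

\begin{thm}\label{main}
Let $W$ be any weight (\ref{W}), and let $0\le d\le N-1$.
\begin{enumerate}
\item For each $\lambda\in\cM_d$ there is a unique $\ell_\lambda\in\cD_d$ with
$$
\ell_\lambda(v_{n,j})=\lambda_j(n+j)\,v_{n,j+d},\qquad n\ge0,\quad 0\le j\le N-1-d.
$$
Every element of $\cD_d$ is of this form.
\item If $\lambda\ne0$, then $\deg M_\lambda=\deg\lambda$, and the order of
$\ell_\lambda$ is $3d+2\deg\lambda$.
\item The order of any operator in $\cD(W)$ is the largest of the orders of its
components in (\ref{grad}).
\end{enumerate}
\end{thm}

\pf The substitution $f=pe^{At}$ preserves orders. It transforms an operator into a
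matrix, in the basis $(\epsilon_k)$, of scalar operators with polynomial
coefficients.

An operator $\ell\in\cD_d$ maps the eigenspace of $\ell_{2,1}$ for $-s$ into the one
for $-s-d$. Hence
\begin{equation}\label{act}
\ell(\psi_{s,k})=\sum_lM_{kl}(s)\psi_{s+d,l},
\end{equation}
where $M_{kl}(s)=0$ if $s+d<l$. Lemma \ref{lL} applies to the entry $(k,l)$, with
$\beta=\alpha+k$, $m=s-k$ and $e=d+k-l$. It shows that $M_{kl}$ is a polynomial, and
that this entry, if nonzero, has order
\begin{equation}\label{ord}
2\deg M_{kl}+2d+k-l.
\end{equation}
For all integers $s\ge N-1$, the row $q_j^\vee(s)M(s)$ is a multiple of
$q_{j+d}^\vee(s+d)$, and is zero if $j+d\ge N$. The same is then true over $\CC(s)$,
so $M=M_\lambda$ with $\lambda\in\cM_d$. The identity
\begin{equation}\label{left}
q_j^\vee(s)M_\lambda(s)=\lambda_j(s)q_{j+d}^\vee(s+d)
\end{equation}
can be evaluated at every integer $s\ge j$, and gives the stated action on $v_{n,j}$.

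Conversely, let $\lambda\in\cM_d$ and $M=M_\lambda$. For $s\in K$, the rows
$q_0^\vee(s),\dots,q_s^\vee(s)$ span the rows supported on $\{0,\dots,s\}$. By
(\ref{left}), $M(s)$ sends them to rows supported on $\{0,\dots,s+d\}$. That is,
\begin{equation}\label{zeros}
M_{kl}(s)=0\qquad\text{for all integers $s$ with }k\le s<l-d.
\end{equation}
By Lemma \ref{lL}, formula (\ref{act}) defines a differential operator, and by
(\ref{left}) it lies in $\cD_d$. This proves (1).

By (\ref{degq}), the entry $(k,l)$ of $\Pi_j^d$ has degree
$-(k-\kappa)_+-(\kappa-d-l)_+$, where $\kappa=N-1-j$. If $m=\deg\lambda$, we obtain
\begin{equation}\label{degM}
\deg M_{kl}\le m-(k-l-d)_+ .
\end{equation}
On the diagonal $k-l=d$, the entry of $\Pi_j^d$ has degree $-|k-\kappa|$. Hence
$\deg M_{\kappa,\kappa-d}=m$ for each $j$ with $\deg\lambda_j=m$. It follows that
(\ref{ord}) is at most $2m+3d-|k-l-d|$, with equality for some entry with $k-l=d$.
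This proves (2).

It also shows that, after the substitution, the leading coefficient of
$\ell_\lambda$ is supported on the diagonal $k-l=d$. The substitution makes the
weight diagonal, so the leading coefficient of $\ell_\lambda^*$ is supported on
$k-l=-d$. Leading coefficients of different components therefore cannot cancel,
which proves (3). \hfill$\Box$

\begin{cor}\label{cw}
We have
$$
\omega(W)=\min\{3d+2\deg\lambda:\ d\text{ odd},\ 0\ne\lambda\in\cM_d\},
$$
and $W$ has a symmetric operator of each odd order not less than $\omega(W)$.
\end{cor}

\pf The formula follows from parts (2) and (3). If $\lambda$ attains the minimum,
then $\ell_{s^r\lambda}+\ell_{s^r\lambda}^*$ is symmetric and has order
$\omega(W)+2r$. \hfill$\Box$

Let $g_r$ be the number of linearly independent operators of order $r$ modulo those
of lower order, and let $G(z)=\sum_rg_rz^r$. Suppose that $\cM_d$ has a basis over
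$\CC[s]$, of degrees $m_i$, whose leading coefficient vectors are linearly
independent. By Theorem \ref{main}, it contributes $\sum_iz^{3d+2m_i}/(1-z^2)$ to
$G$. For $d>0$ the adjoints contribute the same amount.

\section{Bounds for the least odd order}\label{gen}

In this section we prove (\ref{bounds}), starting with the upper bound. We call the
parameters \emph{generic} if no $\tau_j$ vanishes on $K$ and the polynomials
$$
\tau_j(s+d),\qquad 1\le j\le N-1,\quad 0\le d\le N-1,
$$
are pairwise coprime.

\begin{prop}\label{pgen}
There is a nonzero polynomial in $|\nu_1|^2,\dots,|\nu_{N-1}|^2$, with rational
coefficients, outside whose zero set the parameters are generic.
\end{prop}

\pf Genericity is the nonvanishing of a finite product of resultants and values of
the $\tau_j$. It is therefore enough to find one generic choice of the $c_k$.

Take a strictly convex sequence $0=w_0<w_1<\dots<w_{N-1}$ for which the slopes
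$$
\sigma_{ij}=(w_{i+j}-w_i)/j,\qquad i\ge0,\quad j\ge1,\quad i+j\le N-1,
$$
are pairwise distinct. This only excludes finitely many hyperplanes. Let
$c_k=\varepsilon^{w_k}$ with $\varepsilon\to0^+$.

Fix $i$ and $j$, and put $s=\varepsilon^{-\sigma_{ij}}u$. Then
$\mu_s(k)=\varepsilon^{w_k-k\sigma_{ij}}(u^k+o(1))$. The exponent is strictly convex
in $k$ and takes the same value at $i$ and $i+j$. So the dominant terms of
$\Delta_j$ in (\ref{heine}) come from $S=\{i,\dots,i+j-1\}$ and
$S=\{i+1,\dots,i+j\}$. After normalization, $\Delta_j$ tends to a power of $u$ times
$1+u^j$. Hence $\tau_j$ has $j$ zeros of the form
$\varepsilon^{-\sigma_{ij}}(\zeta+o(1))$ with $\zeta^j=-1$.

As $i$ varies, this accounts for all $j(N-j)$ zeros of $\tau_j$. Thus the zeros of
$\tau_1\cdots\tau_{N-1}$ tend to infinity, and so does the distance between any two
of them. The parameters are generic for small $\varepsilon$. \hfill$\Box$

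\begin{thm}\label{tgen}
For every weight (\ref{W}) we have $\omega(W)\le\Omega_N$. For generic parameters
$\omega(W)=\Omega_N$, and
\begin{align*}
\cM_0&=\{\lambda:\ \tau_j\text{ divides }\lambda_{j-1}-\lambda_j,\ \ 1\le j\le N-1\},\\
\cM_d&=\{\lambda:\ \tau_j(s)\tau_{j+d+1}(s+d)\text{ divides }\lambda_j,\ \ 0\le j\le N-1-d\},\quad d\ge1.
\end{align*}
In that case, with $\phi(x)=x(2N-3-2x)$,
$$
(1-z^2)G(z)=1+\sum_{j=1}^{N-1}z^{2j(N-j)}
+2\sum_{\substack{i,j\ge0\\ i+j\le N-2}}z^{3N-3+\phi(i)+\phi(j)} .
$$
\end{thm}

\pf By Lemma \ref{lq}, $\tau_j(s)\tau_{j+d+1}(s+d)\Pi_j^d$ is a polynomial for all
values of the parameters. Putting $i=N-1-j-d$, the corresponding operator has order
\begin{equation}\label{oij}
3d+2j(N-j)+2i(N-i)=3N-3+\phi(i)+\phi(j).
\end{equation}
We minimize this over odd $d$. We have $\phi(0)=0$ and, by concavity,
$\phi(x)\ge\phi(N-2)=N-2$ for $1\le x\le N-2$. If $N$ is even, the minimum is
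$3N-3$, attained at $i=j=0$. If $N$ is odd, that choice makes $d$ even, and the
minimum is $4N-5$, attained at $j=0$, $d=1$. Hence $\omega(W)\le\Omega_N$.

Now let the parameters be generic, and let $s_0$ be a zero of $\tau_j$ of
multiplicity $e$. At $s_0$, the function $h_j=(q_j,k^j)_s$ has a pole of order $e$,
and therefore so does $q_j$. Also $h_{j-1}$ has a zero of order $e$, the vector
$q_{j-1}$ is regular and nonzero, and no $\mu_{s_0}(l)$ vanishes. So $q_{j-1}^\vee$
has a pole of order $e$. Consequently the denominator of $\Pi_j^d$ is exactly
$\tau_j(s)\tau_{j+d+1}(s+d)$.

For $d\ge1$ these denominators are pairwise coprime as $j$ varies. Then $M_\lambda$
is polynomial only if each $\lambda_j\Pi_j^d$ is. This gives $\cM_d$, and
$\omega(W)=\Omega_N$ follows from (\ref{oij}).

For $d=0$ write
$$
M_\lambda=\lambda_{N-1}I+\sum_{j=1}^{N-1}(\lambda_{j-1}-\lambda_j)Q_j,\qquad
Q_j=\sum_{i<j}\Pi_i^0=I-\sum_{i\ge j}\Pi_i^0 .
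$$
The two expressions for $Q_j$ show that its poles are among the zeros of $\tau_j$.
At such a zero, $\Pi_{j-1}^0$ is the only singular term of the first expression. So
the denominator of $Q_j$ is $\tau_j$, which gives $\cM_0$. The matrices $I$ and
$\tau_jQ_j$ correspond to a basis of $\cM_0$ with independent leading coefficient
vectors, and the formula for $G$ follows. \hfill$\Box$

Since $\Omega_N>2N-1$ for $N\ge3$, the first conjecture of \cite{DdI} fails for
almost all parameters. It fails, for instance, whenever the $|\nu_i|^2$ are
algebraically independent over the rationals.

The lower bound rests on a property of band matrices.

\begin{lem}\label{lband}
Let $X$ be a constant matrix indexed by $K$, with $X_{k,k+r}=0$ unless
$r_1\le r\le r_2$. Suppose that $X\PP_j\subset\PP_{j+e}$ for all $j$. Set
$X_{k,k+r}=0$ when $k+r\notin K$. Then each diagonal $k\mapsto X_{k,k+r}$ is given
on $K$ by a polynomial of degree at most $r_2-r_1+e$. If $r_2=-r_1=b$, the
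polynomials for $r=b$ and $r=-b$ can be taken with the same coefficient of
$k^{2b+e}$.
\end{lem}

\pf Expanding $r^i=((k+r)-k)^i$ shows that $m_i(k)=\sum_rr^iX_{k,k+r}$ is given by a
polynomial of degree at most $i+e$. Let $\sum_ia_{ri}x^i$ be the Lagrange polynomial
for the nodes $r_1,\dots,r_2$ which equals $1$ at $r$. Then
$X_{k,k+r}=\sum_{i\le r_2-r_1}a_{ri}m_i(k)$. In the symmetric case
$a_{b,2b}=a_{-b,2b}=1/(2b)!$. \hfill$\Box$

\begin{thm}\label{tlow}
For every weight (\ref{W}), an operator in $\cD(W)$ which does not commute with
$\ell_{2,1}$ has order at least $N$. In particular, $\omega(W)\ge N$.
\end{thm}

\pf Suppose not. By Theorem \ref{main}, there are $d\ge1$ and a nonzero
$\lambda\in\cM_d$, of degree $m$, with $2m+3d\le N-1$. Let $M=M_\lambda$ and define
\begin{equation}\label{R}
R_{lk}(s)=(s+1)_d\,\frac{\mu_s(k)}{\mu_{s+d}(l)}\,M_{kl}(s)
=\frac{c_k}{c_l}\,\frac{[s+d]_{k+d}}{[s+d]_l}\,M_{kl}(s).
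\end{equation}
By (\ref{zeros}), $R$ is a matrix polynomial. By (\ref{left}),
$R\PP_j\subset\PP_{j+d}$ for all $j$. By (\ref{degM}),
\begin{equation}\label{degR}
\deg R_{lk}\le m+d+\min(k-l,d).
\end{equation}
Let $b$ be the largest value of $|k-l|$ with $M_{kl}\ne0$. From (\ref{degM}) and
(\ref{degR}) we get $b\le m+d$. Hence
\begin{equation}\label{room}
2b+d\le N-1,\qquad b+d\le m+2d<N-b.
\end{equation}

Apply Lemma \ref{lband} to the coefficient of each power of $s$ in $M$, with $e=-d$,
and in $R$, with $e=d$. By (\ref{room}), the resulting polynomials in $k$ are unique.
Each of the diagonals $\pm b$ vanishes at $b$ points of $K$. Those of $M$ have degree
at most $2b-d$ and are not both zero, so $b\ge d$. We can therefore write
\begin{align*}
M_{k,k+b}&=[N-1-k]_b\,x(k,s),& M_{k+b,k}&=[k+b]_b\,y(k,s),\\
R_{k,k+b}&=[N-1-k]_b\,X(k,s),& R_{k+b,k}&=[k+b]_b\,Y(k,s).
\end{align*}
Here $x,y$ have degree at most $b-d$ in $k$, and their coefficients of $k^{b-d}$
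agree up to sign. Likewise $X,Y$ have degree at most $b+d$ in $k$, and their
coefficients of $k^{b+d}$ agree up to sign. For $k=0,\dots,N-1-b$, formula (\ref{R})
reads
\begin{equation}\label{rel}
X=\rho_k[s+d-k]_{b+d}\,y,\qquad x=\rho_k[s-k]_{b-d}\,Y,
\end{equation}
where $\rho_k=c_{k+b}[k+b]_b/(c_k[N-1-k]_b)\ne0$.

Next we bound the total degrees of $X$ and $x$. By (\ref{degR}), the coefficient of
$s^{m+2d-i}$ in $R$ is supported on the diagonals $d-i\le r\le b$. By (\ref{degM}),
the coefficient of $s^{m-i}$ in $M$ is supported on $-d-i\le r\le b$. In both cases
Lemma \ref{lband} shows that the diagonal $r=b$ has degree at most $b+i$ in $k$.
Thus $X$ and $x$ have total degrees at most $m+2d$ and $m$, respectively.

By (\ref{rel}), $X$ vanishes at $N-b>m+2d$ points of each line $s+d-k=i$,
$0\le i<b+d$. So it vanishes on these lines, and $[s+d-k]_{b+d}$ divides $X$. In the
same way $[s-k]_{b-d}$ divides $x$. Comparing degrees in $k$, we get
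$$
X=\eta(s)[s+d-k]_{b+d},\qquad x=\xi(s)[s-k]_{b-d}.
$$
Now (\ref{rel}) becomes $\rho_ky=\eta$ and $\rho_kY=\xi$. Hence $\xi y=\eta Y$ for
$N-b>b+d$ values of $k$, and so identically.

The coefficient of $k^{b+d}$ in this identity is $0=\pm\eta^2$, because $d\ge1$.
Therefore $\eta=0$. Then $y$ vanishes at $N-b$ values of $k$, so $y=0$. Its
coefficient of $k^{b-d}$ is $\pm\xi$, so $x=0$ as well. This contradicts the choice
of $b$. \hfill$\Box$

\section{Differential operators of order $2N-1$}\label{hahn}

We now study the parameters (\ref{H}). They correspond to
$$
c_k=\binom{N-1}k\frac1{(\gamma)_k},
$$
so that $\mu_s$ is a Hahn weight. Consider the Hahn difference operator
$$
\Theta f(k)=(N-1-k)(s-k)\big(f(k+1)-f(k)\big)+k(k+\gamma-1)\big(f(k-1)-f(k)\big).
$$
It is a tridiagonal matrix $\Theta(s)$, polynomial in $s$. It is symmetric for
$(\ ,\ )_s$, because
$$
(N-1-k)(s-k)\mu_s(k)=(k+1)(k+\gamma)\mu_s(k+1).
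$$
It also preserves each $\PP_j$. Comparing leading coefficients gives
$$
\Theta q_j=\theta_jq_j,\qquad \theta_j(s)=j(j-s-\gamma-N+1).
$$
Thus $\theta=(\theta_j)_j$ belongs to $\cM_0$, and $M_\theta=\Theta$.

\begin{thm}\label{thahn}
Assume (\ref{H}). Then $\cM_0$ is the free $\CC[s]$-module with basis
$(\theta_j^r)_j$, $r=0,\dots,N-1$. For $d\ge1$, $\cM_d$ consists of those $\lambda$
for which each $\lambda_j$ is divisible by
\begin{equation}\label{delta}
\prod_{i\in K\setminus\{j,\dots,j+d\}}(s+\gamma+N-1-j-i).
\end{equation}
Consequently $\omega(W)=2N-1$, $\cD_0=\CC[\ell_{2,1},\ell_{2,2}]$, and
\begin{equation}\label{Ghahn}
(1-z^2)G(z)=\sum_{r=0}^{N-1}z^{2r}+2\sum_{d=1}^{N-1}(N-d)z^{2N-2+d}.
\end{equation}
\end{thm}

\pf Let $f_0$ be the indicator function of $0\in K$. The entries of $\Theta$ just
below the diagonal are nonzero constants. So $f_0,\Theta f_0,\dots,\Theta^{N-1}f_0$
is a basis of $\CC[s]^N$ over $\CC[s]$. For $\lambda\in\cM_0$ the matrix $M_\lambda$
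commutes with $\Theta$, and is therefore determined by $M_\lambda f_0$. Hence it is a
combination of $I,\Theta,\dots,\Theta^{N-1}$ with coefficients in $\CC[s]$. The
leading coefficient vectors $((-j)^r)_j$ are linearly independent.

Let $d\ge1$ and $\lambda\in\cM_d$. The matrix polynomial
$M_\lambda(s)\Theta(s+d)-\Theta(s)M_\lambda(s)$ is the combination of the $\Pi_j^d$
with coefficients
$$
\big(\theta_{j+d}(s+d)-\theta_j(s)\big)\lambda_j=d\,(j-s-\gamma-N+1)\lambda_j .
$$
Since $\cM_d$ is a $\CC[s]$-module and $d\ne0$, it follows that
$(j\lambda_j)_j\in\cM_d$. Iterating and interpolating in $j$, we see that each
$\lambda_j\Pi_j^d$ is polynomial. It remains to find the denominator of $\Pi_j^d$.

Let $z_j$ be the constant row which assigns to a function its coefficient of $k^j$
in the basis $1,k,\dots,k^{N-1}$. Then
$$
q_j=\Big(\prod_{i<j}\frac{\Theta-\theta_i}{\theta_j-\theta_i}\Big)k^j,\qquad
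q_j^\vee=z_j\prod_{i>j}\frac{\Theta-\theta_i}{\theta_j-\theta_i},
$$
and $\theta_j-\theta_i=(i-j)(s+\gamma+N-1-j-i)$. So the denominators of $q_j$ and
$q_j^\vee$ divide the products of the factors $s+\gamma+N-1-j-i$ over $i<j$ and over
$i>j$, respectively. No factor can be omitted, because by (\ref{degq})
$$
\deg q_j(N-1;s)=-j,\qquad \deg q_j^\vee(0;s)=-(N-1-j).
$$
Hence the denominator of $\Pi_j^d$ is (\ref{delta}). It has degree $N-1-d$, and the
corresponding operator has order $2N-2+d$. This gives $\omega(W)=2N-1$ and
(\ref{Ghahn}).

Finally, the operators of order at most two are spanned by $I$, $\ell_{2,1}$ and
$\ell_\theta$. The operator $\ell_{2,2}$ of \cite{DdI} is among them and is
independent of the first two. Hence
$\cD_0=\CC[\ell_{2,1},\ell_\theta]=\CC[\ell_{2,1},\ell_{2,2}]$. \hfill$\Box$

Theorems \ref{tgen} and \ref{thahn} give the following values of $g_r$.

\begin{center}
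\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|c|}
\hline order $r$ &0&1&2&3&4&5&6&7&8&9\\\hline\hline
$N=2$ &1&0&2&2&2&2&2&2&2&2\\\hline
$N=3$, under (\ref{H}) &1&0&2&0&3&4&5&4&5&4\\\hline
$N=3$, generic &1&0&1&0&3&0&5&4&5&4\\\hline
$N=4$, under (\ref{H}) &1&0&2&0&3&0&4&6&8&8\\\hline
$N=4$, generic &1&0&1&0&1&0&3&0&4&2\\\hline
\end{tabular}
\end{center}

The rows under (\ref{H}) agree with the computed table in \cite[Section 4]{DdI},
except for three entries. That table has $g_7=6$ and $g_8=16$ for $N=3$, and $g_8=9$
for $N=4$. These values cannot occur for any parameters, since Theorem \ref{main}
bounds $g_r$ by the sum of $N-|d|$ over $|d|<N$ with $d\equiv r\pmod2$.

We next ask whether (\ref{H}) is necessary for the existence of an operator of order
$2N-1$. For $N=3$ it is.

\begin{thm}\label{t3}
Let $N=3$. Then $\omega(W)=5$ if $2|\nu_2|^2=2|\nu_1|^2+|\nu_1\nu_2|^2$, and
$\omega(W)=7$ otherwise.
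\end{thm}

\pf The stated relation is (\ref{H}). It is equivalent to $\chi=0$, where
$\chi=4c_2+2c_1c_2-c_1^2$. By Theorems \ref{tgen} and \ref{thahn}, it is enough to
show that nonzero elements of $\cM_1$ have degree at least two when $\chi\ne0$.

Write $q_j=k^j-\sigma_j(s)k^{j-1}+\cdots$. The matrix $M_\lambda$ sends $1$, $k$ and
$k^2$ to $0$, $\lambda_0$ and $\lambda_1(k-\sigma_1(s))+\lambda_0\sigma_2(s+1)$. From
(\ref{heine}) we obtain
$$
\tau_1(s)=1+c_1s+c_2s(s-1),\qquad \tau_2(s+1)=c_1\tau_1(s)+\chi s,
$$
$$
\sigma_1(s)=2-\frac{2+c_1s}{\tau_1(s)},\qquad
\sigma_2(s+1)=3-\frac{2c_1+4c_2s}{\tau_2(s+1)} .
$$
At the zeros of the two numerators, the corresponding denominators take the values
$\chi/c_1^2$ and $-c_1\chi/(4c_2)$. So for $\chi\ne0$ both fractions are in lowest
terms. Their denominators are coprime, since $\tau_1(0)=1$. Therefore $\tau_2(s+1)$
divides $\lambda_0$ and $\tau_1(s)$ divides $\lambda_1$, and both are quadratic.
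\hfill$\Box$

For example, the weight with $N=3$ and $\nu_1=\nu_2=1$ has no operator of order
five. Together with Theorem \ref{tlow}, Theorem \ref{t3} also shows that third order
operators occur only for $N=2$.

For larger sizes (\ref{H}) is not necessary. In the next example $\mu_s$ is a Hahn
weight multiplied by a linear factor, a transformation of the kind used in
\cite{DdI2} to construct Krall--Hahn polynomials.

\begin{thm}\label{tex}
Let $N\ge4$ and $\beta=2/(N-3)$, and assume that
\begin{equation}\label{ex}
|\nu_{N-k}|^2=\frac{k(N-k)(\beta+k)}{(\beta+k-1)(\beta+k+1)},\qquad k=1,\dots,N-1.
\end{equation}
Then (\ref{H}) does not hold, but $W$ has a symmetric operator of order $2N-1$.
\end{thm}

\pf Condition (\ref{H}) says that $k(N-k)/|\nu_{N-k}|^2-k$ does not depend on $k$.
Here it equals $\beta-1/(\beta+k)$, so (\ref{H}) fails. By Corollary \ref{cw}, it is
enough to construct a nonzero matrix polynomial $M$ of degree at most $N-2$ which
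satisfies (\ref{flags}) with $d=1$.

Identify a function $f$ on $K$ with the polynomial $F(x)=\sum_kf(k)c_k[x]_k$ of
degree less than $N$. Since $[s]_iF(s-i)=(f,[s-k]_i)_s$, the space $\OO_j(s)$
consists of the multiples of $(x-s)_j$. Put $r=N-3$ and $y=-1-\beta=-(r+2)/r$, and
define
$$
\varphi_0(F)=(y+1)F(y)-F(y+1),\qquad \varphi_1(F)=F(y-1).
$$
From (\ref{ex}) we get $c_k=\binom{N-1}k(\beta+1)/\big((\beta)_k(\beta+k+1)\big)$.
Hence
\begin{align*}
\varphi_0(F)&=-(\beta+1)\sum_k(-1)^k\binom{N-1}kf(k),\\
\varphi_1(F)&=\frac1\beta\sum_k(-1)^k\binom{N-1}k(\beta+k)f(k).
\end{align*}
It follows that $\PP_{N-2}=\ker\varphi_0$ and
$\PP_{N-3}=\ker\varphi_0\cap\ker\varphi_1$.

Write $w=x-y$, $z=y-s$, $v=z+r$ and $a=r(r+3)/2$, and set
$$
B(w)=(1+w)\Big(v(1-w)-\frac{zw}r\Big),\qquad C(w)=aB(w)+\xi\,w(w-1),
$$
where
$$
\xi=\frac{r+1}r\cdot\frac{av(v-1)+(z-1)(z-2)/y}{v+1}.
$$
The last numerator vanishes at $v=-1$, so $\xi$ is a polynomial in $s$ of degree at
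most one. Define
$$
MF=(x-s)_r\big(\varphi_0(F)\,C(w)+\varphi_1(F)\,B(w)\big).
$$
This is a nonzero map of the polynomials in $x$ of degree less than $N$ into
themselves, and its degree in $s$ is at most $r+1=N-2$.

We have $B(-1)=0$, $B(0)=v$ and $B(1)=(y+1)z$. Since $z(z+1)_r=v(z)_r$, it follows
that $(x-s)_rB\in\PP_{N-3}$ and $(x-s)_rC\in\PP_{N-2}$. This proves the first
condition in (\ref{flags}).

The second condition is clear for $j\le r$, because $MF$ is a multiple of $(x-s)_r$.
It is trivial for $j\ge N-1$. For $j=r+1$ we must check that, when
$F=(x-s-1)_{r+2}$, the polynomial $\varphi_0(F)C+\varphi_1(F)B$ vanishes at $x=s-r$,
that is, at $w=-v$. Direct substitution gives
\begin{align*}
\varphi_0(F)&=y\,v(v-1)\,(z)_r,& C(-v)&=\frac{r+1}{ry}\,v(z-1)(z-2),\\
\varphi_1(F)&=(z-1)(z-2)\,(z)_r,& B(-v)&=-\frac{r+1}r\,v^2(v-1),
\end{align*}
and the two products cancel. \hfill$\Box$

For $N=4$ this is the weight with
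$(|\nu_1|^2,|\nu_2|^2,|\nu_3|^2)=(5/8,\,16/15,\,9/8)$.

\section{Generators of the algebra for $N=2$}\label{two}

We finish with the second conjecture of \cite{DdI}. Let $N=2$ and $\nu_1=a$.
Following \cite[Section 4]{DdI}, put
$$
L_1=\ell_{2,1}-|a|^{-2}I,\qquad L_2=2\ell_{2,2}-\ell_{2,1}-|a|^{-2}I,
$$
and let $L_3$ be the third order operator called $\ell_{3,1}$ there. Set
$$
u=n+|a|^{-2},\qquad \delta=\alpha+1-|a|^{-2},\qquad \pi(x)=x(x+1)(x+\delta).
$$
The eigenvalues of $L_1$, $L_2$ and $L_3$ computed in \cite{DdI}, for a suitable
normalization of the orthogonal polynomials, are
\begin{equation}\label{eig}
-\begin{pmatrix}u+1&0\\0&u\end{pmatrix},\qquad
\begin{pmatrix}u+1&0\\0&-u\end{pmatrix},\qquad
\begin{pmatrix}0&a|a|^2\pi(u)\\1/a&0\end{pmatrix}.
\end{equation}

\begin{thm}\label{t2}
The algebra $\cD(W)$ is always generated by $I,L_1,L_2,L_3$. It is generated by
$I,L_1,L_3$ if and only if $\alpha\ne1+|a|^{-2}$ and $\alpha\ne-2+|a|^{-2}$. For
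these two values, $I,L_1,L_3$ generate a subalgebra of codimension one.
\end{thm}

\pf By (\ref{eig}), $L_3=L_++L_-$ with nonzero $L_\pm\in\cD_{\pm1}$. Both have order
three, by Theorem \ref{main}. Theorem \ref{thahn} then gives
$$
\cD_{\pm1}=\CC[L_1]L_\pm,\qquad \cD_0=\CC[L_1]+\CC[L_1]L_2 .
$$
Let $\mathcal A$ be the algebra generated by $I,L_1,L_3$. It contains $[L_1,L_3]$,
hence $L_\pm$, and hence $\cD_{\pm1}$. This proves the first assertion, and also
shows that
$$
\mathcal A\cap\cD_0=\CC[L_1]+\cD_1\cD_{-1}+\cD_{-1}\cD_1 .
$$

Represent the operator with eigenvalue $\mathrm{diag}(p(u+1),q(u))$ by the pair of
polynomials $(p(x),q(x))$. Then $L_1=(-x,-x)$ and $L_2=(x,-x)$. So $\cD_0$ consists
of the pairs for which $x$ divides $p-q$. Up to a constant factor, the two products
of $L_+$ and $L_-$ are $(\pi(x-1),0)$ and $(0,\pi(x))$. So $\mathcal A\cap\cD_0$
consists of the pairs for which $\gcd(\pi(x-1),\pi(x))$ divides $p-q$.

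This greatest common divisor is $x$ unless $(x-1)(x+\delta-1)$ and $(x+1)(x+\delta)$
have a common zero. That happens exactly when $\delta=2$ or $\delta=-1$, and then the
greatest common divisor has degree two. These are the two stated values of $\alpha$.
\hfill$\Box$

\end{document}
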